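\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\Hfg}{\textup{(\textbf H$_{f,g}$)}}
\newcommand{\Hphi}{\textup{(\textbf H$_{\varphi}$)}}
\newcommand{\DC}{\textup{(\textbf{DC})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
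\title[Antithetic multilevel Monte Carlo for Lipschitz payoffs]{Central limit theorem for the antithetic multilevel Monte Carlo method with Lipschitz payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the antithetic multilevel Monte Carlo (MLMC) estimator of Giles and Szpruch for a multi-dimensional diffusion, with an arbitrary refinement factor $m$. Ben Alaya, Kebaier and Ngo proved a central limit theorem for it when the payoff is twice differentiable. We prove one for every Lipschitz payoff, with no assumption of ellipticity or on the law of the diffusion. The variances $v_\ell$ of the levels satisfy $\sum_\ell m^\ell v_\ell<\infty$, so that a precision $\varepsilon$ costs $o(\varepsilon^{-2}\log(1/\varepsilon))$. Both statements are shown to be optimal. For a difference of convex functions we obtain the sharp bound $v_\ell=O(m^{-3\ell/2})$ and the cost $O(\varepsilon^{-2})$, and for call options we compute the limit of $m^{3\ell/2}v_\ell$. Finally, we construct a corrected estimator, still free of L\'evy areas, which satisfies a central limit theorem at cost $O(\varepsilon^{-2})$ for every Lipschitz payoff.
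\end{abstract}
\maketitle

\section{Introduction}

The multilevel Monte Carlo (MLMC) method of Giles \cite{Gil} computes $\E\varphi(X_1)$, for a diffusion $X$ and a Lipschitz payoff $\varphi$, with precision $\varepsilon$ at cost $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ when it is based on the Euler scheme. Its central limit theorem is due to Ben Alaya and Kebaier \cite{BK}. Lemaire and Pag\`es \cite{LP} save one logarithm when the weak error has an expansion to all orders. The Milstein scheme gives the cost $O(\varepsilon^{-2})$ of an unbiased method, but it requires L\'evy areas. Giles and Szpruch \cite{GS} avoided these by averaging the fine scheme with an antithetic copy. With time step $h$, the variance of a level is then $O(h^2)$ for smooth payoffs. It is $O(h^{3/2-\delta})$, for every $\delta>0$, for Lipschitz and piecewise smooth payoffs, provided that the probability that $X_1$ lies near the singular set of $\varphi$ is suitably bounded. The method has been extended to any refinement factor $m$ (Ricketson \cite{Ric}), to non-globally Lipschitz coefficients (Pang and Wang \cite{PW}) and, with path branching, to digital options (Giles and Haji-Ali \cite{GH}).

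Ben Alaya, Kebaier and Ngo \cite{BKN} identified the limit law of the errors of the antithetic scheme and deduced a central limit theorem for the estimator \cite[Theorems 3.2 and 3.3]{BKN}. They assume $\mathcal C^3$ coefficients, a $\mathcal C^2$ payoff with bounded second derivatives and an asymptotic rate for the weak error, and their sample sizes exclude the cost $O(\varepsilon^{-2})$. The last restriction can be lifted with the abstract theorems of Giorgi, Lemaire and Pag\`es \cite{GLP} or Hoel and Krumscheid \cite{HK}, once suitable estimates on the levels are available. For a general Lipschitz payoff, however, we know of no bound on the variance better than the bound $O(h)$ of the Euler scheme, and for a call option we know of none without a hypothesis on the law of $X_1$.

In this paper we remove the smoothness assumption on the payoff and we make no non-degeneracy assumption in exchange. The coefficients only need Lipschitz first derivatives. Writing $v_\ell$ for the variance of level $\ell$, we obtain the following results.
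\begin{enumerate}[(i)]
\item For every Lipschitz payoff, $\sum_\ell m^\ell v_\ell<\infty$. A centered central limit theorem holds at cost $o(\varepsilon^{-2}\log(1/\varepsilon))$, with no hypothesis on the weak error (Theorems \ref{thm:var} and \ref{thm:clt}).
\item This is optimal. For a fixed equation, $(m^\ell v_\ell)$ can dominate any given summable sequence. In particular, the antithetic estimator does \emph{not} reach the cost $O(\varepsilon^{-2})$ for all Lipschitz payoffs (Theorem \ref{thm:lower}).
\item For a difference of convex functions, $v_\ell=O(m^{-3\ell/2})$ and the central limit theorem holds at cost $O(\varepsilon^{-2})$. For call options, $m^{3\ell/2}v_\ell$ has an explicit limit (Theorems \ref{thm:var}, \ref{thm:call} and \ref{thm:clt}).
\item After a Gaussian correction of the terminal value, the central limit theorem holds at cost $O(\varepsilon^{-2})$ for every Lipschitz payoff (Theorem \ref{thm:corr}).
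\end{enumerate}
We consider the terminal time only, and discontinuous payoffs are not treated.

The proofs rest on a quantitative form of the limit theorem of \cite{BKN}: passing to the next level adds a conditionally Gaussian vector to the scheme, up to an error of order almost $h$ (Theorem \ref{thm:gauss}). The coupling uses the martingale embedding method of Eldan, Mikulincer and Zhai \cite{EMZ}. The successive levels thus behave like a heat flow, and its smoothing effect replaces the density of $X_1$, somewhat as in Fournier and Printems \cite{FP}. Along this flow we use a Gaussian analogue of Dorronsoro's square function estimate \cite{Dor} for Lipschitz payoffs, and a monotone quantity in the spirit of \cite{BCCT} for convex ones. Concerning (iv), Gaussian corrections were used by Dereich \cite{Der} for the small jumps of a L\'evy process. Substitutes for the L\'evy area that are accurate in Wasserstein distance were built by Davie \cite{Dav} under a non-degeneracy condition and by Flint and Lyons \cite{FL} without one, and Alnafisah \cite{Aln} applied a coupling of Davie to MLMC. The point of (iv) is that consecutive levels are coupled explicitly, even for degenerate equations.

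Section \ref{sec:frame} contains the notation and the assumptions. The main results are stated in Section \ref{sec:main}, where the central limit theorems are also proved. In Section \ref{sec:exp} we isolate the main term of the error, and in Section \ref{sec:term} we approximate it by a Gaussian vector. Section \ref{sec:var} deals with the variances. The lower bounds are proved in Appendix \ref{app:lower}, and two general lemmas in Appendix \ref{app:tools}.

\section{General framework}\label{sec:frame}
\subsection{The truncated Milstein scheme}
Let $W$ be a standard $q$-dimensional Brownian motion with filtration $(\cF_t)$, and let $X$ solve
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^tf(X_s)\,ds+\sum_{j=1}^q\int_0^tg_j(X_s)\,dW^j_s,\qquad t\in[0,1],
\end{equation}
where $x_0\in\R^d$ and $f,g_j:\R^d\to\R^d$. Put $h_{jk}=\frac12(\nabla g_j)g_k$, where $\nabla g_j$ is the Jacobian matrix, and
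\[
\Phi_t(x,w)=x+f(x)t+\sum_jg_j(x)w^j+\sum_{j,k}h_{jk}(x)(w^jw^k-\delta_{jk}t).
\]
With $\Delta_n=1/n$ and $\Delta W_i=W_{i/n}-W_{(i-1)/n}$, the Milstein scheme without L\'evy area is given by $X^n_0=x_0$ and $X^n_{i/n}=\Phi_{\Delta_n}(X^n_{(i-1)/n},\Delta W_i)$.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item The integer $m\ge2$ is fixed and $\kappa=(1-1/m)^{1/2}$. We write $\delta W_{i1},\dots,\delta W_{im}$ for the increments of $W$ over the $m$ equal subintervals of $[\frac{i-1}n,\frac in]$, and $\cG_n$ for the $\sigma$-field generated by $\Delta W_1,\dots,\Delta W_n$.
\item $|\cdot|$ is the Euclidean norm of a vector or a matrix, and $\|\cdot\|_p$ is the $L^p(\PP)$ norm. Constants $C$ do not depend on $n$, on the level or on the time indices.
\item For random variables, $\xi=\cO(r)$ means that $\|\xi\|_p\le C_pr$ for all $p<\infty$, and $\xi=\tO(r)$ means that $\xi=\cO(n^\delta r)$ for all $\delta>0$. At level $\ell$ this is read with $n=m^\ell$. Both relations are compatible with products. The maximum of $Cn^2$ variables which are uniformly $\cO(r)$ is $\tO(r)$.
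\item $\gamma$ is the standard Gaussian measure, and $\gamma_s$ is the density of $\mathcal N(0,s)$ on $\R$.
\item $b(x)$ is the matrix with columns $h_{jk}(x)-h_{kj}(x)$, $j<k$, and $\Lambda_i$ is the vector with entries
\[
\Lambda_i^{jk}=\sum_{1\le r<s\le m}\big(\delta W^k_{ir}\delta W^j_{is}-\delta W^j_{ir}\delta W^k_{is}\big),\qquad j<k.
\]
The monomials in these sums are orthogonal, so $\E\Lambda_i\Lambda_i^\top=\kappa^2\Delta_n^2I$.
\end{itemize}

\subsection{Assumptions and standard estimates}
\begin{assumption}[\textbf H$_{f,g}$]
The functions $f,g_j$ are $\mathcal C^1$, their derivatives are bounded and Lipschitz, and the $h_{jk}$ are Lipschitz.
\end{assumption}
\begin{assumption}[\textbf H$_\varphi$]
For some $C,r\ge0$, $\ |\varphi(x)-\varphi(y)|\le C(1+|x|+|y|)^r|x-y|$.
\end{assumption}
\begin{assumption}[\textbf{DC}]
The payoff $\varphi$ is the difference of two convex functions satisfying \Hphi.
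\end{assumption}
Assumption \Hfg{} is implied by those of \cite{GS} and \cite{BKN}, and it is in force throughout. The class \DC{} is a vector space, is stable under $\max$ and $\min$, and contains all functions with a Lipschitz gradient. It therefore contains the payoffs of \cite{BKN}, as well as call, put, basket, spread and best-of options. Since \eqref{eq:sde} may be degenerate, Asian options are covered by adding $\int_0^tX_s\,ds$ to the state.

For $s\le t$, let $J_{s,t}$ solve $dJ_{s,t}=\nabla f(X_t)J_{s,t}\,dt+\sum_j\nabla g_j(X_t)J_{s,t}\,dW^j_t$ with $J_{s,s}=I$. We use the continuous version $J_{s,t}=J_{0,t}J_{0,s}^{-1}$ and set
\[
c(s)=J_{s,1}b(X_s),\qquad A=\Big(\int_0^1c(s)c(s)^\top ds\Big)^{1/2}.
\]
\begin{lemma}\label{lem:std}
We have $X^n_{i/n}=\cO(1)$, $X^n_{i/n}-X_{i/n}=\cO(\Delta_n^{1/2})$, $c(s)=\cO(1)$ and $c(s)-c(t)=\cO(|t-s|^{1/2})$.
\end{lemma}
\begin{proof}
The first two estimates follow from Lemma \ref{lem:stab} with $\varepsilon=1$ and $\varepsilon=\Delta_n^{1/2}$ respectively; see also \cite[Lemma 4.2]{GS}. The others follow from $J_{s,1}=J_{t,1}J_{s,t}$ and from the usual bounds $X_t-X_s=\cO(|t-s|^{1/2})$ and $J_{s,t}-I=\cO(|t-s|^{1/2})$.
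\end{proof}

\section{Main results}\label{sec:main}
\noindent\textbf{The antithetic estimator.}
Let $\sigma(s)=m+1-s$. The antithetic scheme $X^{nm,\sigma}$ is the scheme $X^{nm}$ run with $\delta W_{i\sigma(s)}$ in place of $\delta W_{is}$. This reversal preserves the joint law of the increments, fixes each $\Delta W_i$ and changes $\Lambda_i$ into $-\Lambda_i$. Set $Z_0=\varphi(X^1_1)$ and
\[
Z_{\ell+1}=\tfrac12\big(\varphi(X_1^{m^{\ell+1}})+\varphi(X_1^{m^{\ell+1},\sigma})\big)-\varphi(X_1^{m^\ell}),\qquad v_\ell=\Var Z_\ell,\qquad \ell\ge0.
\]
For $n=m^L$ and independent copies $Z_{\ell,k}$ of the $Z_\ell$, the estimator and its bias are
\begin{equation}\label{eq:Q}
Q_n=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}Z_{\ell,k},\qquad \epsilon_n=\E\varphi(X^n_1)-\E\varphi(X_1).
\end{equation}

\subsection{Gaussian approximation of the errors}
Write $x_i=X^n_{i/n}$ and define
\begin{gather*}
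P_i=I+\nabla f(x_{i-1})\Delta_n+\sum_j\nabla g_j(x_{i-1})\Delta W_i^j,\qquad c_i=P_n\cdots P_{i+1}b(x_{i-1}),\\
D_n=\sum_{i=1}^nc_i\Lambda_i,\qquad \Gamma_i=\frac{\E(\Lambda_i\Lambda_i^\top\,|\,\Delta W_i)}{\kappa^2\Delta_n^2},\qquad A_n=\Big(\Delta_n\sum_{i=1}^nc_i\Gamma_ic_i^\top\Big)^{1/2}.
\end{gather*}
The matrices $c_i$ and $A_n$ are $\cG_n$-measurable. Given $\cG_n$, the $\Lambda_i$ are independent, and they are centered by the reversal symmetry. Hence
\begin{equation}\label{eq:cov}
\E(D_nD_n^\top\,|\,\cG_n)=\kappa^2\Delta_nA_n^2.
\end{equation}

\begin{theorem}\label{thm:gauss}
For $n=m^\ell$ we have $A_n=A+\tO(n^{-1/2})$. On an extension of the probability space there is a standard Gaussian vector $G$ in $\R^d$, independent of $\cG_n$, such that
\[
X^{nm}_1=X^n_1+\kappa n^{-1/2}A_nG+\tO(n^{-1}),\qquad X^{nm,\sigma}_1=X^n_1-\kappa n^{-1/2}A_nG+\tO(n^{-1}).
\]
\end{theorem}
\begin{proof}
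Combine Propositions \ref{prop:lin}, \ref{prop:cov} and \ref{prop:coup}.
\end{proof}
The limit $U_1$ of $\sqrt n(X_1^{nm}-X_1^{nm,\sigma})$ found in \cite{BKN} is conditionally Gaussian with covariance $4\kappa^2A^2$. Theorem \ref{thm:gauss} gives a rate for this convergence, even when $A$ is singular.

\subsection{Variance of the levels}
The next two theorems are proved in Section \ref{sec:var}.
\begin{theorem}\label{thm:var}
\begin{enumerate}[\upshape(a)]
\item Under \Hphi, $\ \sum_{\ell\ge0}m^\ell\,\E Z_\ell^2<\infty$.
\item Under \DC, $\ \E Z_\ell^2\le Cm^{-3\ell/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:call}
Let $\psi:\R^d\to\R$ have a Lipschitz gradient and put $\tau=|A\nabla\psi(X_1)|$. The measure $E\mapsto\E(\tau^3\mathbf 1_{\{\psi(X_1)\in E\}})$ on $\R$ has a bounded continuous density $\rho$. For every $K\in\R$, the payoff $\varphi=(\psi-K)_+$ satisfies
\[
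\lim_{\ell\to\infty}m^{3\ell/2}v_{\ell+1}=\frac{\kappa^3}3\sqrt{\frac2\pi}\,\rho(K).
\]
\end{theorem}
Unless $\tau=0$ a.s., the limit is positive on a nonempty open set of strikes. For instance, $\tau=1/2$ for equation \eqref{eq:ex} below with $\psi(x)=x^2$, the second coordinate. So the exponent $3/2$ in Theorem \ref{thm:var} is optimal.

\subsection{Central limit theorem}
Given $\alpha\in[1/2,1]$ and positive weights $w=(w_\ell)_{\ell\ge0}$, set
\begin{equation}\label{eq:N}
N_\ell=\big\lceil n^{2\alpha}m^{-\ell}w_\ell\big\rceil,\qquad \mathcal V_w=\sum_{\ell\ge0}\frac{m^\ell v_\ell}{w_\ell}.
\end{equation}
We call $w$ \emph{admissible} if $\mathcal V_w<\infty$.

\begin{theorem}\label{thm:clt}
Assume \Hfg{} and \Hphi. If $w$ is admissible and $n^\alpha\epsilon_n\to C_\varphi(\alpha)\in\R$ as $n=m^L\to\infty$, then
\[
n^\alpha\big(Q_n-\E\varphi(X_1)\big)\Rightarrow\mathcal N\big(C_\varphi(\alpha),\mathcal V_w\big),
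\]
and the first two moments converge as well. Moreover:
\begin{enumerate}[\upshape(a)]
\item for $\alpha=1/2$, the condition on $\epsilon_n$ always holds, with $C_\varphi(1/2)=0$;
\item $w_\ell=1$ is admissible, and so is some sequence $w_\ell\to0$;
\item under \DC, $w_\ell=m^{-\ell/4}$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from the usual truncation of the levels, as in \cite{GLP}. We have $n^\alpha(Q_n-\E\varphi(X_1))=n^\alpha\epsilon_n+\sum_{\ell\le L}T_{n,\ell}$, where the variables
\[
T_{n,\ell}=\frac{n^\alpha}{N_\ell}\sum_{k=1}^{N_\ell}(Z_{\ell,k}-\E Z_\ell)
\]
are independent and centered. The variance of $T_{n,\ell}$ is at most $m^\ell v_\ell/w_\ell$ and tends to this value as $n\to\infty$. For fixed $\ell_0$, the classical central limit theorem shows that $\sum_{\ell\le\ell_0}T_{n,\ell}$ converges in law to $\mathcal N(0,\sum_{\ell\le\ell_0}m^\ell v_\ell/w_\ell)$. The variance of $\sum_{\ell>\ell_0}T_{n,\ell}$ is at most $\sum_{\ell>\ell_0}m^\ell v_\ell/w_\ell$ for all $n$, and we let $\ell_0\to\infty$.

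By Lemma \ref{lem:std}, $\epsilon_n=-\sum_{\ell>L}\E Z_\ell$. The Cauchy--Schwarz inequality and Theorem \ref{thm:var}(a) give
\[
n\epsilon_n^2\le m^L\sum_{\ell>L}m^{-\ell}\sum_{\ell>L}m^\ell\E Z_\ell^2\longrightarrow0,
\]
which is (a). The same theorem shows that $R_\ell=\sum_{k\ge\ell}m^kv_k$ is finite and tends to $0$, so $w_\ell=1$ is admissible. For $w_\ell=R_\ell^{1/2}+2^{-\ell}$ we have $(R_\ell-R_{\ell+1})/w_\ell\le2(R_\ell^{1/2}-R_{\ell+1}^{1/2})$, and (b) follows. Finally, (c) follows from Theorem \ref{thm:var}(b).
\end{proof}

\subsection{Time complexity}
Up to a constant factor, the cost of $Q_n$ is $\sum_{\ell\le L}N_\ell m^\ell$. For the choice \eqref{eq:N}, it is at most $n^{2\alpha}\sum_{\ell\le L}w_\ell+2n$. Taking $\alpha=1/2$ and $n$ of order $\varepsilon^{-2}$, we obtain a root mean square error $\varepsilon$, together with a centered central limit theorem, at the following costs:
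\begin{enumerate}[i)]
\item $O(\varepsilon^{-2}\log(1/\varepsilon))$ under \Hphi, with the universal weights $w_\ell=1$;
\item $o(\varepsilon^{-2}\log(1/\varepsilon))$ under \Hphi, with weights depending on $\varphi$;
\item $O(\varepsilon^{-2})$ under \DC.
\end{enumerate}
One would like iii) to hold for all Lipschitz payoffs. This is false, and ii) cannot be improved. Consider the following variant of the example of Clark and Cameron \cite{CC}, where superscripts denote coordinates:
\begin{equation}\label{eq:ex}
dX^1=dW^1,\qquad dX^2=X^1dW^2+dW^3,\qquad dX^3=X^3dt,\qquad X_0=(0,0,1).
\end{equation}
Let $\Cost(\varepsilon)$ be the minimum of $\sum_{\ell\le L}N_\ell m^\ell$ over all $L$ and all $N_\ell\ge1$ for which the mean square error of \eqref{eq:Q} is at most $\varepsilon^2$.

\begin{theorem}\label{thm:lower}
Consider equation \eqref{eq:ex} and any $m\ge2$.
\begin{enumerate}[\upshape(a)]
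\item For every summable sequence $\theta_\ell\ge0$ there is a globally Lipschitz $\varphi$ such that $m^\ell v_\ell\ge\theta_\ell$ for all $\ell\ge1$.
\item For every positive function $\omega$ with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, there is a globally Lipschitz $\varphi$ such that
\[
\limsup_{\varepsilon\to0}\frac{\Cost(\varepsilon)}{\omega(\varepsilon)\,\varepsilon^{-2}\log(1/\varepsilon)}=\infty.
\]
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:lower}.

\subsection{A corrected estimator of optimal complexity}
The obstruction in Theorem \ref{thm:lower} disappears if we add to the scheme a Gaussian vector that imitates its error. Take $m=2$ and let $G$ be a standard Gaussian vector independent of $W$. For $n=2^\ell$, put
\[
\widehat X^n=X^n_1+n^{-1/2}A_nG,\qquad \check X^n=X^n_1+D_n+(2n)^{-1/2}A_nG,
\]
and set $\widehat Z_0=\varphi(\widehat X^1)$ and $\widehat Z_{\ell+1}=\varphi(\widehat X^{2n})-\varphi(\check X^n)$. Let $\widehat Q_n$ be the estimator \eqref{eq:Q} built on the $\widehat Z_\ell$.

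The vector $D_n$ and the matrix $A_n^2$ are the terminal values of the recursions
\[
D\leftarrow P_iD+b(x_{i-1})\Lambda_i,\qquad S\leftarrow P_iSP_i^\top+\Delta_nb(x_{i-1})\Gamma_ib(x_{i-1})^\top,
\]
started at $0$, and $\Gamma_i$ is an explicit quadratic function of $\sqrt n\Delta W_i$ by \eqref{eq:m2} below. A sample of $\widehat Z_\ell$ thus requires $O(2^\ell)$ Gaussian variables and evaluations of $f,g_j,\nabla f,\nabla g_j$, and two square roots of $d\times d$ matrices.

\begin{theorem}\label{thm:corr}
Assume \Hfg{} and \Hphi. Then $\widehat Z_\ell=\tO(2^{-\ell})$. For $\alpha\in[1/2,1)$ and $N_\ell=\lceil n^{2\alpha}2^{-5\ell/4}\rceil$, the estimator $\widehat Q_n$ has cost $O(n^{2\alpha})$ and mean square error $O(n^{-2\alpha})$, and
\[
n^\alpha\big(\widehat Q_n-\E\varphi(X_1)\big)\Rightarrow\mathcal N\Big(0,\sum_{\ell\ge0}2^{5\ell/4}\Var\widehat Z_\ell\Big).
\]
\end{theorem}
\begin{proof}
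The vectors $\zeta_i=\frac12(\delta W_{i1}-\delta W_{i2})$ are independent, have law $\mathcal N(0,\frac14\Delta_nI)$, and are independent of $\cG_n$. Moreover
\begin{equation}\label{eq:m2}
\Lambda_i^{jk}=\Delta W_i^j\zeta_i^k-\Delta W_i^k\zeta_i^j.
\end{equation}
Given $\cG_n$, the vector $D_n$ is therefore exactly Gaussian, with covariance $A_n^2/(2n)$ by \eqref{eq:cov}. So $\check X^n$ has the same law as $\widehat X^n$, and the expectations telescope: $\E\widehat Q_n=\E\varphi(\widehat X^n)$. By Propositions \ref{prop:lin} and \ref{prop:cov},
\[
\widehat X^{2n}-\check X^n=(X^{2n}_1-X^n_1-D_n)+(2n)^{-1/2}(A_{2n}-A_n)G=\tO(n^{-1}).
\]
Hence $\widehat Z_\ell=\tO(2^{-\ell})$. Since $\widehat X^n\to X_1$ in every $L^p$, the bias equals $-\sum_{\ell>L}\E\widehat Z_\ell=o(n^{-\alpha})$. The first paragraph of the proof of Theorem \ref{thm:clt} now applies, with $w_\ell=2^{-\ell/4}$.
\end{proof}

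\section{Expansion of the errors}\label{sec:exp}
The first step below is the expansion of \cite[Lemma 4.7]{GS} and \cite[Lemma 4.1]{BKN}. We reprove it under \Hfg.

\begin{proposition}\label{prop:lin}
We have $X_1^{nm}=X^n_1+D_n+\cO(\Delta_n)$ and $X_1^{nm,\sigma}=X^n_1-D_n+\cO(\Delta_n)$.
\end{proposition}
\begin{proof}
By the reversal symmetry it suffices to prove the first relation. Call a term \emph{negligible} at step $i$ if it is the sum of two $\cF_{i/n}$-measurable variables, one being $\cO(\Delta_n^2)$ and the other being $\cO(\Delta_n^{3/2})$ and centered given $\cF_{(i-1)/n}$.

\emph{Step 1.} Let $y_i=X^{nm}_{i/n}$ and $y=y_{i-1}$. Let $y^{(s)}$ be the value of the fine scheme just before the increment $\delta W_{is}$ is used, and put $\omega_s=\sum_{r<s}\delta W_{ir}$. By Lemma \ref{lem:std}, $y^{(s)}-y=\sum_kg_k(y)\omega_s^k+\cO(\Delta_n)$. Therefore
\begin{align*}
f(y^{(s)})&=f(y)+\sum_k\nabla f(y)g_k(y)\omega_s^k+\cO(\Delta_n),\\
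g_j(y^{(s)})&=g_j(y)+2\sum_kh_{jk}(y)\omega_s^k+\cO(\Delta_n),\qquad h_{jk}(y^{(s)})=h_{jk}(y)+\cO(\Delta_n^{1/2}),
\end{align*}
and the remainders are measurable with respect to the past of $\delta W_{is}$. Summing the $m$ fine steps gives, up to negligible terms,
\[
y_i=y+f(y)\Delta_n+\sum_jg_j(y)\Delta W_i^j+\sum_{j,k}h_{jk}(y)\Big(2\sum_{r<s}\delta W^k_{ir}\delta W^j_{is}+\sum_s\delta W^j_{is}\delta W^k_{is}-\delta_{jk}\Delta_n\Big).
\]
The right-hand side equals $\Phi_{\Delta_n}(y,\Delta W_i)+b(y)\Lambda_i$.

\emph{Step 2.} By Lemma \ref{lem:std}, $e_i=y_i-x_i=\cO(\Delta_n^{1/2})$. Hence $f(y_{i-1})-f(x_{i-1})=\nabla f(x_{i-1})e_{i-1}+\cO(\Delta_n)$, and likewise for $g_j$. The corresponding differences for $h_{jk}$ and $b$ are $\cO(\Delta_n^{1/2})$, and they multiply centered variables of size $\cO(\Delta_n)$. Thus, up to negligible terms,
\[
e_i=P_ie_{i-1}+b(x_{i-1})\Lambda_i.
\]
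The solution of this recursion without the negligible terms, started at $0$, equals $D_n$ at $i=n$. The difference $u_i$ of the two sequences satisfies $u_0=0$ and $u_i=P_iu_{i-1}$ up to negligible terms. Lemma \ref{lem:stab} with $\varepsilon=\Delta_n$ gives $u_n=\cO(\Delta_n)$.
\end{proof}

\begin{lemma}\label{lem:c}
We have $c_i-c(i/n)=\cO(\Delta_n^{1/2})$.
\end{lemma}
\begin{proof}
For $k\ge i$, let $u_k=P_k\cdots P_{i+1}-J_{i/n,k/n}$, so that $u_i=0$. Then $u_k-P_ku_{k-1}$ is the sum of
\[
\int_{(k-1)/n}^{k/n}\big(\nabla f(x_{k-1})J_{i/n,(k-1)/n}-\nabla f(X_t)J_{i/n,t}\big)\,dt
\]
and of the analogous It\^o integrals with $\nabla g_j$. All the integrands are $\cO(\Delta_n^{1/2})$, so Lemma \ref{lem:stab} gives $u_n=\cO(\Delta_n^{1/2})$. Finally $b(x_{i-1})-b(X_{i/n})=\cO(\Delta_n^{1/2})$.
\end{proof}

\section{Asymptotic behavior of the main term}\label{sec:term}
The square root is only $\frac12$-H\"older at singular matrices, and using this fact directly would halve the exponents below. We use Lemma \ref{lem:root} instead.

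\subsection{The conditional covariance}
\begin{proposition}\label{prop:cov}
For $n=m^\ell$, $\ A_n=A+\tO(\Delta_n^{1/2})$.
\end{proposition}
\begin{proof}
Let $T=(\Delta_n\sum_ic_ic_i^\top)^{1/2}$, and let $u,v$ denote arbitrary unit vectors.

\emph{Step 1: comparison of $A$ and $T$.} Let $c^n$ be the step function equal to $c_i$ on $(\frac{i-1}n,\frac in]$, and put $\varepsilon=(\int_0^1|c^n-c|^2ds)^{1/2}$. By Lemmas \ref{lem:std} and \ref{lem:c}, $\varepsilon=\cO(\Delta_n^{1/2})$. Since $|Tv|^2=\int_0^1|c^n(s)^\top v|^2ds$, the Cauchy--Schwarz inequality gives $|u^\top(A^2-T^2)v|\le\varepsilon(|Tu|+|Tv|+\varepsilon)$. By Lemma \ref{lem:root}, $A-T=\cO(\Delta_n^{1/2})$.

\emph{Step 2: comparison of $A_n$ and $T$.} The $\Gamma_i$ are i.i.d. with mean $I$. Their law does not depend on $n$ and has all moments. Let $\Theta$ be the smallest number such that
\[
|c_i|\le\Theta,\qquad|c_i-c_{i'}|\le\Theta\,(|i-i'|\Delta_n)^{1/2},\qquad\Big|\sum_{i\in\mathcal I}(\Gamma_i-I)\Big|\le\Theta\,(\#\mathcal I)^{1/2}
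\]
for all $i,i'$ and all intervals $\mathcal I\subset\{1,\dots,n\}$. By Lemmas \ref{lem:std} and \ref{lem:c} and Burkholder's inequality, $\Theta$ is a maximum of at most $Cn^2$ variables that are $\cO(1)$. So $\Theta=\tO(1)$.

For $0\le k\le\ell$, cut $\{1,\dots,n\}$ into consecutive blocks of length $m^k$, and let $c_i^{(k)}$ be the average of the $c_{i'}$ over the block containing $i$. Put $c_i^{(\ell+1)}=0$. Then $d_i^{(k)}=c_i^{(k)}-c_i^{(k+1)}$ satisfies $|d_i^{(k)}|\le\Theta(m^{k+1}\Delta_n)^{1/2}$. Define
\[
M_k=\Delta_n\sum_ic_i^{(k)}(\Gamma_i-I)c_i^{(k)\top},
\]
so that $M_0=A_n^2-T^2$, $M_{\ell+1}=0$ and
\[
M_k-M_{k+1}=\Delta_n\sum_i\Big(d_i^{(k)}(\Gamma_i-I)c_i^{(k)\top}+c_i^{(k+1)}(\Gamma_i-I)d_i^{(k)\top}\Big).
\]
On a block of length $m^k$, the matrices $c^{(k)}$, $c^{(k+1)}$ and $d^{(k)}$ are constant, and the sum of the $\Gamma_i-I$ has norm at most $\Theta m^{k/2}$. Summing block by block and using Jensen's inequality, we get
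\[
|u^\top(M_k-M_{k+1})v|\le\Theta^2(m\Delta_n)^{1/2}\,\Delta_n\sum_i\big(|c_i^{(k)\top}v|+|c_i^{(k+1)\top}u|\big)\le\Theta^2(m\Delta_n)^{1/2}(|Tu|+|Tv|).
\]
We sum over $k$ and apply Lemma \ref{lem:root} with $\varepsilon=(\ell+1)\Theta^2(m\Delta_n)^{1/2}=\tO(\Delta_n^{1/2})$.
\end{proof}

\subsection{The Gaussian coupling}
\begin{proposition}\label{prop:coup}
On an extension of the probability space there is a standard Gaussian vector $G$, independent of $\cG_n$, such that $D_n=\kappa\Delta_n^{1/2}A_nG+\tO(\Delta_n)$.
\end{proposition}
\begin{proof}
\emph{Step 1: embedding.} An orthogonal change of coordinates maps $\sqrt{nm}(\delta W_{i1},\dots,\delta W_{im})$ to $(\sqrt n\Delta W_i,\xi_i)$, where the $\xi_i$ are independent standard Gaussian vectors, independent of $\cG_n$. Then $\Lambda_i=\Delta_n\Pi(\sqrt n\Delta W_i,\xi_i)$, where $\Pi$ is a vector of quadratic forms depending only on $m$ and $q$. Adding independent Brownian bridges, we can write $\xi_i=\beta_i(1)$, where the $\beta_i$ are independent Brownian motions, independent of $\cG_n$. Let $\beta'$ be a further independent Brownian motion in $\R^d$. We work in the filtration generated by $\cG_n$, $\beta=(\beta_i)_i$ and $\beta'$.

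Since $\Pi$ has degree two and $\Lambda_i$ is centered given $\cG_n$, It\^o's formula gives
\[
D_n=\sum_i\int_0^1\Psi_i(t)\,d\beta_i(t),\qquad\Psi_i(t)=\Delta_nc_i\nabla_\xi\Pi(\sqrt n\Delta W_i,\beta_i(t)).
\]
Put $\Psi=(\Psi_1,\dots,\Psi_n)$, $S(t)=(\Psi(t)\Psi(t)^\top)^{1/2}$ and $T(t)=\E(S(t)^2\,|\,\cG_n)^{1/2}$. Let $O=S^\dagger\Psi$, where $\dagger$ denotes the pseudo-inverse. Then $OO^\top$ is the orthogonal projection on the range of $S$. By L\'evy's theorem, $d\bar\beta=O\,d\beta+(I-OO^\top)\,d\beta'$ defines a Brownian motion of our filtration, which is therefore independent of $\cG_n$. Moreover $D_n=\int_0^1S\,d\bar\beta$.

Given $\cG_n$, the vector $D^*_n=\int_0^1T\,d\bar\beta$ is centered Gaussian. Its covariance is $\int_0^1T^2dt=\kappa^2\Delta_nA_n^2$, by \eqref{eq:cov}. After adding an independent Gaussian component in the kernel of $A_n$, we can write $D_n^*=\kappa\Delta_n^{1/2}A_nG$ with $G$ as in the statement.

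\emph{Step 2: the error.} Fix $t$ and $p\ge2$, and argue conditionally on $\cG_n$. Let $(e_a)$ be an orthonormal basis of eigenvectors of $T(t)$. The vectors $\Psi_i(t)^\top e_a$ are Gaussian, not necessarily centered, and the $\Psi_i(t)$ are independent. The second moments $r_{i,a}$ of these vectors satisfy
\[
\sum_ir_{i,a}=|T(t)e_a|^2,\qquad r_{i,a}\le\eta^2:=C\Delta_n^2\max_{i'}|c_{i'}|^2(1+n|\Delta W_{i'}|^2).
\]
The variable $Y_{ab}=e_a^\top(S(t)^2-T(t)^2)e_b$ is the sum of the independent products $(\Psi_i^\top e_a)\cdot(\Psi_i^\top e_b)$, minus its mean. By Burkholder's inequality and the equivalence of Gaussian moments, its conditional $L^p$ norm is at most
\[
C_p\Big(\sum_ir_{i,a}r_{i,b}\Big)^{1/2}\le C_p\,\eta\,|T(t)e_a|.
\]
In particular $Y_{ab}=0$ a.s. if $T(t)e_a=0$. Apply Lemma \ref{lem:root} with $\varepsilon=\sum_{a,b}|Y_{ab}|/|T(t)e_a|$, where $0/0=0$. It shows that the conditional $L^p$ norm of $S(t)-T(t)$ is at most $C_p\eta$.

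Since $\eta=\tO(\Delta_n)$, we obtain $S(t)-T(t)=\tO(\Delta_n)$ uniformly in $t$. The Burkholder--Davis--Gundy inequality gives $D_n-D_n^*=\tO(\Delta_n)$.
\end{proof}

\section{Asymptotic behavior of the variances}\label{sec:var}
Put $\bar X_\ell=X_1^{m^\ell}$ and $B_\ell=m^{-\ell/2}A_{m^\ell}$. By Theorem \ref{thm:gauss},
\begin{equation}\label{eq:step}
(\bar X_{\ell+1},B_{\ell+1})=(\bar X_\ell+\kappa B_\ell G,\;m^{-1/2}B_\ell)+\tO(m^{-\ell}),
\end{equation}
where $G$ is standard Gaussian and independent of $\cG_{m^\ell}$, hence of $(\bar X_\ell,B_\ell)$. We first study the dynamics \eqref{eq:step} without its remainder.

\subsection{Three Gaussian inequalities}
For a continuous function $u:\R^d\to\R$ of polynomial growth, define the seminorms
\begin{align*}
\nu_1(u)&=\text{the distance in $L^2(\gamma)$ from $u$ to the constants},\\
\nu_2(u)&=\text{the distance in $L^2(\gamma)$ from $u$ to the affine functions},\\
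\nu_3(u)&=\big\|\tfrac12\big(u(\kappa G)+u(-\kappa G)\big)-u(0)\big\|_2,\\
\nu_4(u)&=\Big(\sum_{i=1}^d\|I_iu\|_{L^2(\gamma)}^2\Big)^{1/2},\qquad I_iu(z_{-i})=\int_\R u(z)\,\gamma_2''(z_i)\,dz_i.
\end{align*}
Here $z_{-i}$ is $z$ without its $i$th coordinate. For each of these seminorms $\nu$, put
\[
\cT\nu(u)=\Big(\E\,\nu\big(u(\kappa G+m^{-1/2}\,\cdot\,)\big)^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:ineq}
There is a constant $C$, depending only on $d$ and $m$, such that:
\begin{enumerate}[\upshape(a)]
\item $m\,\cT\nu_1(u)^2\ge\nu_1(u)^2+\kappa^2\nu_2(u)^2$;
\item $\cT\nu_3(u)\le C\nu_2(u)$;
\item if $u$ is convex, then $\cT\nu_4(u)\le m^{-3/4}\nu_4(u)$ and $\nu_2(u)\le C\nu_4(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G'$ be an independent copy of $G$. Then $Y=\kappa G+m^{-1/2}G'$ has law $\gamma$. Let $\hat u(\mathbf k)$, $\mathbf k\in\mathbb N^d$, be the coefficients of $u$ in the orthonormal Hermite basis, and write $|\mathbf k|=k_1+\dots+k_d$.

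(a) By Mehler's formula,
\[
\cT\nu_1(u)^2=\E\Var(u(Y)\,|\,G)=\sum_{|\mathbf k|\ge1}(1-\kappa^{2|\mathbf k|})\,\hat u(\mathbf k)^2.
\]
It remains to note that $m(1-\kappa^2)=1$ and that $m(1-\kappa^{2k})\ge1+\kappa^2$ for $k\ge2$.

(b) The quantity $\cT\nu_3(u)$ is the $L^2$ norm of
\[
\tfrac12u(\kappa G+\kappa m^{-1/2}G')+\tfrac12u(\kappa G-\kappa m^{-1/2}G')-u(\kappa G),
\]
which does not change when an affine function is subtracted from $u$. The three arguments are centered Gaussian with covariance $(1-m^{-2})I$ or $\kappa^2I$, so their laws are bounded by $\kappa^{-d}\gamma$. This gives (b) with $C=2\kappa^{-d/2}$.

(c) By mollification we may assume that $u$ is smooth and convex, with derivatives of polynomial growth. Then $I_iu=\int\partial_{ii}u(z)\gamma_2(z_i)\,dz_i$.

Fix $i$ and $y_{-i}$, and let $\mu\ge0$ be the function $y_i\mapsto\partial_{ii}u(y)$. For $\tilde u=u(\kappa G+m^{-1/2}\,\cdot\,)$ and $y_{-i}=\kappa G_{-i}+m^{-1/2}z_{-i}$, we have
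\[
I_i\tilde u(z_{-i})=m^{-1}\int\mu(a)\,\gamma_{2/m}(a-\kappa G_i)\,da.
\]
We use the identity $\gamma_s(a-x)\gamma_s(a'-x)=\gamma_{2s}(a-a')\gamma_{s/2}(\frac{a+a'}2-x)$ twice, together with $\frac1m+\kappa^2=1$ and $\gamma_{4/m}\le\sqrt m\,\gamma_4$. For fixed $y_{-i}$, the expectation over $G_i$ of the square of the last display is
\begin{align*}
m^{-2}\iint\mu(a)\mu(a')\,\gamma_{4/m}(a-a')\,\gamma_1\big(\tfrac{a+a'}2\big)\,da\,da'
&\le m^{-3/2}\iint\mu(a)\mu(a')\,\gamma_2(a)\gamma_2(a')\,da\,da'\\
&=m^{-3/2}\,I_iu(y_{-i})^2.
\end{align*}
When $z_{-i}$ has law $\gamma$, the vector $y_{-i}$ is standard Gaussian and independent of $G_i$. Integrating and summing over $i$ proves the first inequality.

For the second, recall that $\nu_2(u)^2=\sum_{|\mathbf k|\ge2}\hat u(\mathbf k)^2$. A smooth convex function $v$ on $\R$ differs from an affine one by
\[
\int_0^\infty(z-a)_+v''(a)\,da+\int_{-\infty}^0(a-z)_+v''(a)\,da.
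\]
Since $\int(z-|a|)_+^2\gamma_1(z)\,dz\le e^{-a^2/2}$, Minkowski's inequality bounds the distance from $v$ to the affine functions by $\int e^{-a^2/4}v''(a)\,da=2\sqrt\pi\int\gamma_2v''$. Applying this in the variable $z_i$ gives
\[
\sum_{\mathbf k:\,k_i\ge2}\hat u(\mathbf k)^2\le4\pi\|I_iu\|_{L^2(\gamma)}^2.
\]
There remain the finitely many $\mathbf k\in\{0,1\}^d$ with $k_i=k_j=1$ for some $i\ne j$. For these, integration by parts gives $\hat u(\mathbf k)=\int\partial_{ij}u\,\prod_{l\ne i,j}z_l^{k_l}\,d\gamma$. By convexity $|\partial_{ij}u|\le\frac12(\partial_{ii}u+\partial_{jj}u)$. Integrate the first term in $z_i$ and the second in $z_j$, using $\gamma_1\le\sqrt2\gamma_2$, and apply the Cauchy--Schwarz inequality in the other variables. This gives $|\hat u(\mathbf k)|\le\sqrt2\,\nu_4(u)$.
\end{proof}

\subsection{Lipschitz and convex payoffs}
For $\varphi$ satisfying \Hphi, put
\[
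u_\ell(z)=\varphi(\bar X_\ell+B_\ell z),\qquad[\nu]_\ell=\|\nu(u_\ell)\|_2.
\]
\begin{lemma}\label{lem:transfer}
For $j=1,\dots,4$,
\[
\big|[\nu_j]_{\ell+1}-[\cT\nu_j]_\ell\big|\le Cm^{-7\ell/8}.
\]
Moreover $[\nu_1]_\ell\le Cm^{-\ell/2}$ and $\|Z_{\ell+2}\|_2\le C[\nu_2]_\ell+Cm^{-7\ell/8}$.
\end{lemma}
\begin{proof}
If $|u(z)|\le\varepsilon(1+|z|)^{r+1}$ for all $z$, then $\nu_j(u)\le C\varepsilon$. By \eqref{eq:step} and \Hphi, the function $u_{\ell+1}-u_\ell(\kappa G+m^{-1/2}\,\cdot\,)$ satisfies this bound with $\varepsilon=\tO(m^{-\ell})$. Since $G$ is independent of $u_\ell$, the triangle inequality gives the first assertion. The second follows in the same way by considering $u_\ell-u_\ell(0)$, because $B_\ell=\cO(m^{-\ell/2})$. Finally, Theorem \ref{thm:gauss} gives
\[
Z_{\ell+1}=\tfrac12\big(u_\ell(\kappa G)+u_\ell(-\kappa G)\big)-u_\ell(0)+\tO(m^{-\ell}).
\]
Hence $\|Z_{\ell+2}\|_2\le[\nu_3]_{\ell+1}+Cm^{-7\ell/8}\le[\cT\nu_3]_\ell+Cm^{-7\ell/8}$, and we apply Lemma \ref{lem:ineq}(b).
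\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
(a) By Lemma \ref{lem:transfer}, the sequence $a_\ell=m^{\ell/2}[\nu_1]_\ell$ is bounded, and $m^{(\ell+1)/2}[\cT\nu_1]_\ell\le a_{\ell+1}+Cm^{-3\ell/8}$. Squaring and using Lemma \ref{lem:ineq}(a), we get
\[
\kappa^2m^\ell[\nu_2]_\ell^2\le a_{\ell+1}^2-a_\ell^2+Cm^{-3\ell/8}.
\]
The partial sums of the right-hand side are bounded, so $\sum_\ell m^\ell[\nu_2]_\ell^2<\infty$. The last assertion of Lemma \ref{lem:transfer} concludes the proof.

(b) Since $Z_\ell$ is linear in $\varphi$, we may assume that $\varphi$ is convex. Then $u_\ell$ is convex. By Lemmas \ref{lem:ineq}(c) and \ref{lem:transfer},
\[
m^{3(\ell+1)/4}[\nu_4]_{\ell+1}\le m^{3\ell/4}[\nu_4]_\ell+Cm^{-\ell/8}.
\]
So $m^{3\ell/4}[\nu_4]_\ell$ is bounded. Hence $[\nu_2]_\ell\le Cm^{-3\ell/4}$, and $\|Z_{\ell+2}\|_2\le Cm^{-3\ell/4}$.
\end{proof}

\subsection{Call options}
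\begin{proof}[Proof of Theorem \ref{thm:call}]
Put $Y_\ell=\psi(\bar X_\ell)-K$, $s_\ell=|B_\ell\nabla\psi(\bar X_\ell)|$ and $\tau_\ell=m^{\ell/2}s_\ell$. Then $\tau_\ell=\tau+\tO(m^{-\ell/2})$. Let $G_1$ be the coordinate of $G$ along a $\cG_{m^\ell}$-measurable unit vector $e$ such that $B_\ell\nabla\psi(\bar X_\ell)=s_\ell e$. It is standard Gaussian and independent of $\cG_{m^\ell}$. Theorem \ref{thm:gauss} and Taylor's formula give, uniformly in $K$,
\begin{align}
(Y_{\ell+1},s_{\ell+1})&=(Y_\ell+\kappa s_\ell G_1,\;m^{-1/2}s_\ell)+\tO(m^{-\ell}),\label{eq:step1}\\
Z_{\ell+1}&=\tfrac12\big(\kappa s_\ell|G_1|-|Y_\ell|\big)_++\tO(m^{-\ell}).\label{eq:Zcall}
\end{align}

\emph{Step 1: an almost invariant quantity.} Let $\lambda=\frac16\kappa^3\E|G_1|^3=\frac13\kappa^3\sqrt{2/\pi}$. Then
\[
F_0(z)=(4\lambda)^{-1}\E(\kappa|G_1|-|z|)_+^2
\]
is the density of a random variable $\Xi$ with all moments, which we take independent of $G_1$. For $1\le i\le\infty$, let $F_i$ be the density of $m^{-i/2}\Xi+(1-m^{-i})^{1/2}G_1$. Thus $F_\infty=\gamma_1$, and $F_i\to F_\infty$ pointwise and boundedly. Define $H_i(y,s)=sF_i(y/s)^{1/2}$ for $s>0$, and $H_i(y,0)=0$. Since $F_{i+1}(z)=\E[\sqrt m\,F_i(\sqrt m(z+\kappa G_1))]$, we have
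\begin{equation}\label{eq:H}
\E H_i(y+\kappa sG_1,m^{-1/2}s)^2=m^{-3/2}H_{i+1}(y,s)^2,\qquad0\le i\le\infty.
\end{equation}
The functions $H_i$ are Lipschitz, uniformly in $i$. Indeed, $H_0(y,s)$ is a multiple of $\|(\kappa s|G_1|-|y|)_+\|_2$. For $i\ge1$,
\[
H_i(y,s)=\big\|s\,\gamma_t(y/s-m^{-i/2}\Xi)^{1/2}\big\|_2,\qquad t=1-m^{-i}\in[\tfrac12,1],
\]
and the partial derivatives in $y$ and $s$ of the variable inside the norm are bounded by $C(1+|\Xi|)$.

Put $r_{\ell,i}=m^{3\ell/4}\|H_i(Y_\ell,s_\ell)\|_2$. By \eqref{eq:step1} and \eqref{eq:H},
\begin{equation}\label{eq:r}
|r_{\ell+1,i}-r_{\ell,i+1}|\le Cm^{-\ell/8}\qquad\text{uniformly in $i$ and $K$.}
\end{equation}

\emph{Step 2: the density.} Each $r_{\ell,\infty}$ is a bounded continuous function of $K$. By \eqref{eq:r} with $i=\infty$, the functions $r_{\ell,\infty}^2$ converge uniformly to a bounded continuous function $\rho$. For $\chi$ continuous with compact support,
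\[
\int\chi(K)\,r_{\ell,\infty}^2\,dK=\E\big[\tau_\ell^3\,\chi(\psi(\bar X_\ell)+s_\ell G_1)\big]\longrightarrow\E\big[\tau^3\chi(\psi(X_1))\big].
\]
So $\rho$ is the required density.

\emph{Step 3: the variance.} By \eqref{eq:r}, $|r_{\ell,0}-r_{k,\ell-k}|\le Cm^{-k/8}$ for $k\le\ell$. For fixed $k$, dominated convergence gives $r_{k,\ell-k}\to r_{k,\infty}$ as $\ell\to\infty$. Letting $k\to\infty$ afterwards, we get $r_{\ell,0}^2\to\rho(K)$. By \eqref{eq:Zcall}, this means that $m^{3\ell/2}\E Z_{\ell+1}^2\to\lambda\rho(K)$.

It remains to check that $\E Z_{\ell+1}=o(m^{-3\ell/4})$. On $\{\tau=0\}$ we have $s_\ell=\tO(m^{-\ell})$, so this event contributes $O(m^{-7\ell/8})$. By the Cauchy--Schwarz inequality, the event $\{\tau>0\}$ contributes at most
\[
Cm^{-3\ell/4}\,\PP\big(\tau>0,\ |Y_\ell|<\kappa s_\ell|G_1|\big)^{1/2}+Cm^{-7\ell/8}.
\]
The upper limit of this probability is at most $\PP(\tau>0,\psi(X_1)=K)$, which vanishes by Step 2.
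\end{proof}

\appendix
\section{Proof of the lower bounds}\label{app:lower}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) We use an imaginary Riesz product, a classical device for lacunary series \cite{Zyg}. For $j\ge0$, put $k_j=m^{2j}$ and $a_j=(\theta_{4j+1}+\dots+\theta_{4j+4})^{1/2}$. The even functions
\[
\operatorname{Im}\prod_{j=0}^J(1+\mathrm i\,a_j\cos k_jx)
\]
are bounded by $\exp(\frac12\sum_ja_j^2)$. Since $k_{j+1}\ge4k_j$, the sums $\sum_j\eta_jk_j$ with $\eta_j\in\{0,\pm1\}$ are all distinct. So these functions have mean zero, and their coefficient of $\cos k_jx$ is $a_j$ for $j\le J$. A weak-$*$ limit point in $L^\infty$ has the same properties for all $j$. Its primitive $\psi$ vanishing at $0$ is odd, $2\pi$-periodic and Lipschitz, and its coefficient of $\sin k_jx$ is $a_j/k_j$. We take
\[
\varphi(x^1,x^2,x^3)=M\psi(x^2)+x^3,
\]
where the constant $M$ is chosen below.

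Let $n=m^{\ell-1}$. For equation \eqref{eq:ex}, the expansion of Proposition \ref{prop:lin} has no remainder. The second coordinates of $X_1^n$, $X_1^{nm}$ and $X_1^{nm,\sigma}$ are $Y$, $Y+S$ and $Y-S$, where $S=-\frac12\sum_i\Lambda_i^{12}$ and $Y-W_1^3$ are functions of $(W^1,W^2)$. The third coordinates are deterministic. Given $(W^1,W^2)$, the law of $Y$ modulo $2\pi$ has a density bounded below by an absolute constant $c_0>0$. The coefficient of $\sin k_jy$ in $\frac12(\psi(y+S)+\psi(y-S))-\psi(y)$ is $-(a_j/k_j)(1-\cos k_jS)$. Bessel's inequality therefore gives, for every $j$,
\[
v_\ell\ge\E\Var(Z_\ell\,|\,W^1,W^2)\ge\pi c_0M^2\,\frac{a_j^2}{k_j^2}\,(1-\E\cos k_jS)^2.
\]
Choose $j$ such that $4j+1\le\ell\le4j+4$. Then $a_j^2\ge\theta_\ell$, $k_j^2\le m^\ell$, and $t=k_j/\sqrt n$ belongs to $\{1,m^{-1/2},m^{-1},m^{-3/2}\}$. We have $\E\cos k_jS=\chi(t/\sqrt n)^n$, where $\chi$ is the characteristic function of $\frac n2\Lambda_1^{12}$. The law of this variable does not depend on $n$. It is symmetric and has a density and a finite variance. So $\chi(t/\sqrt n)^n$ is less than $1$ for each $n$ and has a limit less than $1$. Hence $1-\E\cos k_jS$ is bounded below by a positive constant, and (a) holds for $M$ large enough.

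(b) For the payoff just constructed, the term $\psi$ has no bias: it is odd, and changing the sign of $(W^2,W^3)$ changes the sign of the second coordinate of both $X$ and $X^n$. Hence $|\epsilon_n|=e-(1+1/n)^n\ge c_1/n$ for some $c_1>0$. A mean square error at most $\varepsilon^2$ thus forces $m^L\ge c_1/\varepsilon$ and $\sum_{\ell\le L}v_\ell/N_\ell\le\varepsilon^2$. Put $L(\varepsilon)=\lfloor\frac12\log_m(1/\varepsilon)\rfloor$. For small $\varepsilon$ we have $L\ge L(\varepsilon)$, and the Cauchy--Schwarz inequality gives
\[
\Cost(\varepsilon)\ge\varepsilon^{-2}\Big(\sum_{\ell=1}^{L(\varepsilon)}\sqrt{\theta_\ell}\Big)^2.
\]
Choose $\varepsilon_i\downarrow0$ with $\omega(\varepsilon_i)\le4^{-i}$ and $L(\varepsilon_i)\ge1$, and take
\[
\theta_\ell=\sum_{i\ge1}2^{-i}L(\varepsilon_i)^{-1}\mathbf 1_{\{\ell\le L(\varepsilon_i)\}}.
\]
This sequence is summable, and for large $i$ we have $\Cost(\varepsilon_i)\ge2^{-i}L(\varepsilon_i)\varepsilon_i^{-2}\ge2^i\omega(\varepsilon_i)L(\varepsilon_i)\varepsilon_i^{-2}$.
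\end{proof}

\section{Theoretical tools}\label{app:tools}
\subsection{Stability of stochastic recursions}
\begin{lemma}\label{lem:stab}
Let $p\ge2$, $\varepsilon\ge0$ and $u_i=u_{i-1}+\alpha_i+\mu_i$ for $1\le i\le n$. Suppose that $\mu_i$ is $\cF_{i/n}$-measurable and centered given $\cF_{(i-1)/n}$, and that
\[
\|\alpha_i\|_p\le C_0\Delta_n(\|u_{i-1}\|_p+\varepsilon),\qquad\|\mu_i\|_p\le C_0\Delta_n^{1/2}(\|u_{i-1}\|_p+\varepsilon).
\]
Then $\max_i\|u_i\|_p\le C(\|u_0\|_p+\varepsilon)$, where $C$ depends only on $p$, $C_0$ and the dimension.
\end{lemma}
\begin{proof}
The inequalities of Burkholder and Minkowski give $\|\sum_{i\le k}\mu_i\|_p^2\le C\sum_{i\le k}\|\mu_i\|_p^2$. Hence $\|u_k\|_p^2\le C(\|u_0\|_p^2+\varepsilon^2)+C\Delta_n\sum_{i<k}\|u_i\|_p^2$, and Gronwall's lemma applies.
\end{proof}

\subsection{Square roots of singular matrices}
\begin{lemma}\label{lem:root}
Let $S$ and $T$ be symmetric nonnegative $d\times d$ matrices, and let $(e_a)$ be an orthonormal basis of eigenvectors of $T$. If
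\[
|e_a^\top(S^2-T^2)e_b|\le\varepsilon\,(|Te_a|+|Te_b|+\varepsilon)\qquad\text{for all }a,b,
\]
then the operator norm of $S-T$ is at most $5d\varepsilon$.
\end{lemma}
\begin{proof}
We may assume $\varepsilon>0$, and we write $\|\cdot\|$ for the operator norm. Let $E$ be the symmetric matrix with entries $e_a^\top(S^2-T^2)e_b/(|Te_a|+|Te_b|+\varepsilon)$ in the basis $(e_a)$. Then $\|E\|\le d\varepsilon$ and $S^2-T^2=TE+ET+\varepsilon E$. With $M=T+E$, this gives
\[
\|S^2-M^2\|=\|\varepsilon E-E^2\|\le2d^2\varepsilon^2.
\]
The square root is operator monotone, so $\|S-(M^2)^{1/2}\|\le\|S^2-M^2\|^{1/2}\le\sqrt2\,d\varepsilon$. Since $M\ge-d\varepsilon I$, we also have $\|(M^2)^{1/2}-M\|\le2d\varepsilon$. Finally $\|M-T\|\le d\varepsilon$.
\end{proof}

\end{document}
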